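# Instability of Anderson Localization under Quasi-Periodic Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localization by a strong random potential can be destroyed by an arbitrarily weak, non-random drive with three Diophantine frequencies. The drive is Gevrey in time, and its kernel decays exponentially away from the diagonal. The result holds in every dimension and for every single-site distribution. Thus the localization theorems known for periodic drives, and for quasi-periodic drives confined in space, do not extend to general smooth, short range, quasi-periodic drives. The proof is a multiscale construction of Floquet bands with non-zero Chern numbers, started in a rare resonant region.

## 1. Introduction

This paper is concerned with the stability of Anderson localization under perturbations that are quasi-periodic in time and extended in space. The model is

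$$
i\partial_t\psi=\bigl(V+W(\theta+\omega t)\bigr)\psi,\qquad \psi(t)\in\ell^2(\mathbb Z^d),
\tag{1.1}
$$

where $V$ is a random potential and $W$ is a small short range operator containing both the hopping and the drive.

For time independent $W$, localization was proved by Fröhlich and Spencer and by Aizenman and Molchanov, [FS, AM]. Soffer and Wang showed in [SW] that it survives a periodic potential decaying in space. Bourgain and Wang, [BW], treated quasi-periodic potentials, again decaying in space. They obtained pure point quasi-energy spectrum with large probability, for a large set of Diophantine frequencies. In the periodic case the decay assumption was removed by Ducatez and Huveneers, [DH], whose drive acts on every site.

For several frequencies and no spatial decay, the question has to our knowledge remained open. Heuristic and numerical arguments in [HDBF] indicate that in one dimension localization persists for any finite number of frequencies. KAM theory points in the same direction for finitely many sites: small analytic perturbations with Diophantine frequencies are reducible for almost all parameters, [K]. On the other hand, Long, Crowley and Chandran argue in [LCC] that interacting chains are delocalized by three frequencies, because a finite thermal region may have continuous spectrum. We show here that a rare region can delocalize a single particle, however weak the drive.

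We now specify the setting. Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. A vector $\omega\in\mathbb R^3$ is Diophantine if $|\omega\cdot q|\ge c|q|^{-\nu}$ for some $c,\nu>0$ and all $q\in\mathbb Z^3\setminus\{0\}$.

**(H1) The potential.** $V$ is the multiplication by independent, identically distributed real random variables $V_r$, $r\in\mathbb Z^d$.

**(H2) The drive.** $W(\theta)$, $\theta\in\mathbb T^3$, is self-adjoint and does not depend on the realization of $V$. Its Fourier coefficients satisfy

$$
\|W\|_\sigma\equiv\sup_{r,r'}\,e^{|r-r'|}\sum_{q\in\mathbb Z^3}e^{|q|^\sigma}|\hat W_{rr'}(q)|\le\varepsilon .
$$

Let $U(t,\theta)$ be the propagator of (1.1), and let $\mathcal K=-i\omega\cdot\partial_\theta+V+W$ be the quasi-energy operator on $L^2(\mathbb T^3,\ell^2(\mathbb Z^d))$. We call an infinite set $S\subset\mathbb Z^d$ *delocalized* if $\ell^2(S)$ is invariant under all $W(\theta)$ and, for every finite $\Lambda\subset S$,

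$$
\lim_{t\to\infty}\ \sup_\theta\ \Bigl\|\frac1t\int_0^tU(s,\theta)^*\,1_\Lambda\,U(s,\theta)\,ds\Bigr\|=0 .
\tag{1.2}
$$

Every state in $\ell^2(S)$ then escapes to infinity in time average, and all its position moments are unbounded. Furthermore, $\mathcal K$ has no eigenvector $\Psi$ in $L^2(\mathbb T^3,\ell^2(S))$, since $\|1_\Lambda e^{-is\mathcal K}\Psi\|$ would not depend on $s$.

**Theorem 1.1.** *For every $\omega$ in a dense set of Diophantine vectors of $\mathbb R^3$ there is a $\sigma\in(0,1)$ with the following property. Let $d\ge1$, $\varepsilon>0$, and let $V$ satisfy (H1). Then there are a $W$ satisfying (H2) and a $p>0$ such that a delocalized set exists almost surely, and each site belongs to a delocalized set with probability at least $p$. For another choice of $W$ satisfying (H2), the whole of $\mathbb Z^d$ is delocalized with positive probability.*

In particular, pure point spectrum and dynamical localization both fail almost surely. The frequency is fixed before $\varepsilon$, so this is not an effect of slow driving. If one prefers to start from the Anderson Hamiltonian $V+\kappa\Delta$, $|\kappa|\le\varepsilon$, with $\Delta$ the nearest neighbor hopping, the perturbation is $W-\kappa\Delta$, of norm at most $4\varepsilon$.

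The theorem is a counterexample to stability in the class (H2). Our drive is specially constructed and has off-diagonal terms, and our frequencies have a large Diophantine exponent. We do not decide the cases of analytic or purely multiplicative drives, of drives much smaller than a fixed hopping, of almost every $\omega$, or of two frequencies.

The proof uses successive periodic approximations of $\omega$, as in the method of Anosov and Katok, [AK]. It also uses the fact that a slowly driven band with non-zero Chern number pumps energy between the drives for a very long time, [MRH, CMC]. The main difficulty is that $W$ may not be adjusted to $V$, whereas the bands at late scales depend on $V$ in an uncontrolled way. We therefore choose the increments of $W$ at random, and show that with high probability they turn any system of such bands into a new one at the next scale. Fubini's theorem then provides a single drive.

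Section 2 constructs the frequencies, and Section 3 sets up the multiscale scheme. The rare region is built in Section 4. The inductive step is stated in Section 5 and proved in Section 6, up to a probability estimate established in Section 7. Theorem 1.1 is proved in Section 8. The appendix contains the proof of an adiabatic normal form.

**Notations.** Constants $C,c>0$ depend at most on $\omega$ unless indicated, and the scale index $n$ is always large. For matrix functions, $\|\cdot\|$ is the supremum of the operator norm.

## 2. The Frequency Vector

**Lemma 2.1.** *For a dense set of Diophantine $\omega\in\mathbb R^3$ there are numbers $T_n\to\infty$, matrices $L_n\in GL(3,\mathbb Z)$ and primes $P_n$ such that, with $\bar\omega_n=T_n^{-1}L_n^{-1}(1,0,0)$,*

(a) $\|L_n^{\pm1}\|\le T_n^3$ *and* $|\omega-\bar\omega_n|\le T_n^{-1000}$,

(b) $e^{T_n^5}\le P_n\le2e^{T_n^5}$ *and* $2P_n\le T_{n+1}\le T_n^CP_n$,

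(c) $T_{n+1}L_n\bar\omega_{n+1}=(a_n,b_n,P_n)\in\mathbb Z^3$, *with* $P_n\nmid b_n$.

**Proof.** Suppose that $T=T_n$ and $L=L_n$ are given. Choose $\omega_n^*$ within $\frac12T^{-1000}$ of $\bar\omega_n$ such that

$$
|\omega_n^*\cdot q|\ge c_0T^{-1000}|q|^{-3}\quad\text{for all }q\ne0 .
$$

This is possible for small $c_0$, since each $q$ excludes at most a fraction $Cc_0|q|^{-4}$ of the ball.

Let $x,y,z$ denote the rows of $L$, and write $L\omega_n^*=(\omega_x^*,\omega_y^*,\omega_z^*)$. Changing the sign of the last row if necessary, we have $T^{-C}\le\omega_z^*\le\frac12$. Take a prime $P$ as in (b). Take integers $a,b$ within distance $1$ of $P\omega_x^*/\omega_z^*$ and $P\omega_y^*/\omega_z^*$, with $P\nmid b$, and set $T_{n+1}=P/\omega_z^*$. Write $\bar bb+\bar PP=1$ with $0\le\bar b<P$, and let $L_{n+1}$ have the rows

$$
x'=\bar by+\bar Pz,\qquad y'=Py-bz,\qquad z'=x-ax'.
$$

The inverse relations are $x=z'+ax'$, $y=bx'+\bar Py'$, $z=Px'-\bar by'$. Hence $\|L_{n+1}^{\pm1}\|\le P^2T^C\le T_{n+1}^3$, property (c) holds, and $|\bar\omega_{n+1}-\omega_n^*|\le2T^3/T_{n+1}$.

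The induction is started by the same recipe, from the identity matrix, an arbitrary $\omega^*$ with non-zero third component, and a large prime. The $\bar\omega_n$ converge to a vector $\omega$ satisfying (a), which can be made arbitrarily close to $\omega^*$. Finally, $|\omega-\omega_n^*|\le T_{n+1}^{-1/2}$. For $T_n^{1/10}\le|q|<T_{n+1}^{1/10}$ this gives

$$
|\omega\cdot q|\ge\tfrac12c_0T_n^{-1000}|q|^{-3}\ge\tfrac12c_0|q|^{-10003},
$$

so that $\omega$ is Diophantine. ∎

We fix such an $\omega$. When working at scale $n$ we drop the index $n$ and use the coordinates $(x,y,z)=L\theta$ on $\mathbb T^3$. The flow $\theta+\omega t$ returns to the section $\{z=0\}$ after the time $t_*=1/\omega_z$. The return map translates $w=(x,y)$ by $\alpha=(\omega_x,\omega_y)/\omega_z$. By Lemma 2.1, with $\bar\alpha=(a,b)/P$,

$$
1\le t_*\le T^C,\qquad |\alpha-\bar\alpha|+|Pt_*-T_{n+1}|\le P^{-900}.
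\tag{2.1}
$$

Any fixed power of $T$ is negligible compared to any positive power of $P$. We also recall that, $\omega$ being Diophantine, Lipschitz functions satisfy

$$
\Bigl|\frac1t\int_0^tf(\theta+\omega s)\,ds-\int_{\mathbb T^3}f\Bigr|\le C\,\mathrm{Lip}(f)\,t^{-c}.
\tag{2.2}
$$

## 3. The Multiscale Scheme

Let $H(\theta)$ be a hermitian $N\times N$ matrix function. Its *monodromy* $\mathcal M(\theta)$ at scale $n$ is the propagator, at time $T$, of the periodic equation $i\dot\psi=H(\theta+\bar\omega t)\psi$. Along an orbit of $\bar\omega$, the matrices $\mathcal M(\theta)$ are conjugated by the propagator of this equation.

The function $\det\mathcal M$ has a continuous logarithm on $\mathbb T^3$. Therefore, if the spectrum of $\mathcal M$ is everywhere simple, it can be labelled as $e(\phi_j)$, with continuous real functions $\phi_1<\dots<\phi_N<\phi_1+1$ on $\mathbb T^3$. Indeed, prescribing $\sum\phi_j$ fixes the labelling. The eigenprojections $\Pi_j$ then define line bundles over $\mathbb T^3$, which we call the *bands* of $H$.

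**Definition 3.1.** $H$ is *$n$-regular* if

- it is a trigonometric polynomial of degree at most $T$, with $\|H\|\le T$ and $N\le T^4$;
- the eigenvalues of $\mathcal M(\theta)$ are at mutual distance at least $T^{-25}$ for all $\theta$;
- at least one band is a non-trivial bundle.

For such $H$, Bernstein's inequality gives $\|\partial_\theta\mathcal M\|\le CT^3$, whence

$$
\|\partial_\theta\Pi_j\|\le T^{29}.
\tag{3.1}
$$

Since $\omega$ is very close to $\bar\omega$, the true evolution follows the bands for a time much longer than the next period $T_{n+1}$. The precise statement is the following normal form, proved in the appendix.

**Lemma 3.2.** *Let $H$ be $n$-regular, and let $H_1$ be a hermitian trigonometric polynomial of degree at most $T^{40}$ with $\|H_1-H\|\le e^{-T}$. There are a smooth hermitian $\tilde H$, with propagator $\tilde U$ for the frequency $\omega$, and a smooth $B:\mathbb T^2\to U(N)$ such that the following holds.*

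(a) $\|\tilde H-H_1\|\le e^{-T^6}$ *and* $\|\tilde H\|_{C^{10}}+\|B\|_{C^{10}}\le T^C$.

(b) *There are mutually orthogonal rank one projections $\tilde\Pi_j(\theta)$ with $\|\tilde\Pi_j-\Pi_j\|\le T^{-500}$ and $\tilde U(t,\theta)\tilde\Pi_j(\theta)=\tilde\Pi_j(\theta+\omega t)\tilde U(t,\theta)$. The $j$-th column of $B(w)$ spans the range of $\tilde\Pi_j(w,0)$.*

(c) *For some $k_j\in\mathbb Z$ and $c_j\in\mathbb R$,*

$$
\tilde U(t_*,(w,0))=B(w+\alpha)\ \mathrm{diag}\bigl(e(k_jy+c_j)\bigr)\,B(w)^*.
\tag{3.2}
$$

(d) *The $k_j$ depend on $H$ only. One has $|k_j|\le T^{65}$, $\sum k_j=0$, and $k_j\ne0$ if the band $\Pi_j$ is non-trivial.*

Let us explain how the lemma will be used. Iterating (3.2) $P$ times, one finds that the eigenphases of the monodromy at scale $n+1$ are essentially straight lines of slopes $k_jP$ in the variable $y$. A newly added site contributes a horizontal line. Since the slopes are not all equal, these lines cross. A small random perturbation opens the crossings, and the Chern numbers of the new bands are sums of winding numbers of the couplings. We will show that these sums rarely vanish, so that the step can be repeated.

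## 4. The Resonant Region

We first produce a regular matrix from a weak drive, on a segment where $V$ is nearly constant.

**Lemma 4.1.** *Let $\varepsilon,\sigma\in(0,1)$ and $v\in\mathbb R$. For all large $n$ there is a hermitian trigonometric polynomial $W_0$, acting on a segment of $N\ge T^3$ consecutive sites, such that $\|W_0\|_\sigma\le\varepsilon/2$ and $V+W_0$ is $n$-regular whenever $|V_r-v|\le T^{-30}$ on the segment.*

**Proof.** Choose distinct primes $p_1,p_2\in(T^3,4T^3]$. For $m=1,2$, let $J_m$ be the adjacency matrix of a path with $p_m-1$ vertices. Let $f_m,f_m'$ be the basis vectors at its two ends, and set $J=J_1\oplus J_2$.

The eigenvalues $2\cos(\pi j/p_m)$ of $J$ are at distance at least $cT^{-9}$ from one another, and at least $cT^{-3}$ from zero. Since $p_m-1$ is even, the diagonal of $J^{-1}$ vanishes and $s_m\equiv\langle f_m,J^{-1}f_m'\rangle=\pm1$.

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. The matrix $-\frac12s_m(\tau_3-i\tau_m)$ has rank one, so it equals $u_mv_m^*$ with $u_m,v_m\in\mathbb C^2$. Let $q^1,q^2\in\mathbb Z^3$ be the last two rows of $L$, so that $y=q^1\cdot\theta$ and $z=q^2\cdot\theta$. With $\kappa=T^{-10}$, set

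$$
h=\begin{pmatrix}\kappa^2\tau_3&\kappa K\\ \kappa K^*&J\end{pmatrix},\qquad
K=\sum_{m=1}^2\bigl(u_mf_m^*+e(-q^m\cdot\theta)\,v_mf_m'^*\bigr).
$$

One computes

$$
\tau_3-KJ^{-1}K^*=\sin2\pi y\ \tau_1+\sin2\pi z\ \tau_2+(1+\cos2\pi y+\cos2\pi z)\,\tau_3 .
\tag{4.1}
$$

This is the two-band model of [QWZ]. Its coefficient vector has length at least $1$. The direction $(0,0,-1)$ is attained only at $y=z=\frac12$, which is a regular point. Hence its two eigenbundles have Chern numbers $\pm1$.

All eigenvalues of $h$ but two are within $C\kappa$ of those of $J$. Let $E=O(\kappa)$ be one of the remaining two. Eliminating the paths, one finds that its unit eigenvector is concentrated on $\mathbb C^2$ up to $O(T^{-7})$. The $\mathbb C^2$-component is an eigenvector of $\tau_3-K(J-E)^{-1}K^*$ with eigenvalue $E/\kappa^2$, and this matrix differs from (4.1) by $O(T^{-4})$. By orthogonality, the two eigenvectors approximate different eigenvectors of (4.1). Thus the eigenvalues of $h$ are at mutual distance at least $T^{-20}$, and two of its eigenbundles are non-trivial.

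It remains to remove the large harmonics $q^m$, by spreading them along the paths. Attach a vector $q_r\in\mathbb Z^3$ to each vertex $r$, in such a way that

- $q_r=0$ on $\mathbb C^2$ and at $f_m$, and $q_r=-q^m$ at $f_m'$;
- consecutive $q_r$ along a path differ by at most $C_\varepsilon$;
- $|\bar\omega\cdot q_r|\le\varepsilon/50$.

To do so, note that $\bar\omega\cdot q^m=0$ and $|q^m|\le T^3$. Round equally spaced points of the segment $[0,-q^m]$ to the lattice. Then add bounded multiples of a fixed $q_*$ with $0<|\omega\cdot q_*|<\varepsilon/100$.

With $\Gamma=\mathrm{diag}(e(q_r\cdot\theta))$, define

$$
W_0=T^{-2}\,\Gamma h\Gamma^*-2\pi\,\mathrm{diag}(\bar\omega\cdot q_r).
$$

Each entry of $\Gamma h\Gamma^*$ is a bounded multiple of a single harmonic of degree at most $C_\varepsilon$. Place the vertices on a segment in the order of their graph distance from $\mathbb C^2$. At most four vertices have a given distance, so $W_0$ has range at most $7$. Hence $\|W_0\|_\sigma\le\varepsilon/2$ for large $n$.

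Since $h$ is constant along the orbits of $\bar\omega$, the monodromy of $V+W_0$ is $\Gamma\exp(-iT^{-1}h-iTV)\Gamma^*$. For $V\equiv v$ its gaps are at least $cT^{-21}$. A change of $V$ by $T^{-30}$ alters it by at most $T^{-29}$, which preserves the gaps and the bundles up to isomorphism. ∎

## 5. The Inductive Step

**Proposition 5.1.** *There is a $\sigma\in(0,1)$ such that the following holds for all large $n$ and all $N\le N'\le T^4$. There is a random hermitian $N'\times N'$ trigonometric polynomial $Z$, whose law depends only on $n,N,N'$, and which always satisfies*

$$
\sum_qe^{|q|^\sigma}\|\hat Z(q)\|\le P^{-1/2}.
\tag{5.1}
$$

*For every $n$-regular $H$ of size $N$ and every constant real diagonal $D$ of size $N'-N$ with $\|D\|\le T$, the matrix $H'=(H\oplus D)+Z$ has these properties.*

(a) *With probability at least $1-T^{-1}$, $H'$ is $(n+1)$-regular and all its bands $\Pi_i'$ are non-trivial.*

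(b) *Suppose that all bands of $H$ are non-trivial and that $N'\ge2N$. Let $Q$ project onto the first $N$ coordinates. Then, with probability at least $1-T^{-1}-C/N'$, one has in addition*

$$
\int_{\mathbb T^3}\|Q\Pi_i'(\theta)\|\,d\theta\le2N^2N'^{-3/4}\qquad\text{for all }i.
\tag{5.2}
$$

The essential point is that the law of $Z$ does not involve $H$ or $D$, which contain the potential. Part (a) allows one to iterate. Part (b) says that every new band lives mostly on the new sites.

## 6. Proof of Proposition 5.1

We set $\delta=P^{-9}$ and take

$$
Z=(\xi Y\oplus\zeta)+\delta X_<,
$$

where the following four objects are independent.

- $Y$ is the standard Gaussian vector in the space of hermitian $N\times N$ trigonometric polynomials of degree at most $T^{40}$, with scalar product $\int\mathrm{tr}\,Y_1Y_2$.
- $\xi$ is uniform in $[0,P^{-2}]$.
- $\zeta$ is diagonal, with independent entries uniform in $[0,2\pi/(Pt_*)]$.
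- $X$ is the standard Gaussian field over the real Hilbert space $\mathcal H$ of hermitian $N'\times N'$ functions with norm

$$
\|X\|_{\mathcal H}^2=\sum_q(1+|q|/M)^{20}\,\|\hat X(q)\|_{HS}^2 .
\tag{6.1}
$$

Almost surely $X\in C^6$, and $X_<$ denotes its truncation to $|q|\le M^4$. Here $M=\lceil A^{1000}\rceil$ and $A=T^{C_1}$, with a constant $C_1\ge100$ to be fixed in Section 6.3.

By Markov's inequality, outside an event of probability $CT^{-6}$,

$$
\sum_q\|\hat Y(q)\|\le T^{130},\qquad\sum_q\|\hat X(q)\|\le M^4,\qquad\|X-X_<\|_{C^2}\le M^{-6}.
\tag{6.2}
$$

Indeed, the three expectations are at most $CT^{124}$, $CN'M^3$ and $CN'M^{-10}$. If (6.2) fails, we redefine $Z=0$. Choosing $\sigma$ so that $M^{4\sigma}\le T$, we obtain (5.1). The conditions on degree, norm and size in Definition 3.1 then hold for $H'$ at scale $n+1$. We assume (6.2) from now on.

### 6.1. Separation of the Crossings

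Apply Lemma 3.2 to $H_1=H+\xi Y$. Extend $\tilde H$ to the new coordinates by $D+\zeta$, and $B$ by the identity. Then (3.2) holds in dimension $N'$, with $k_j=0$ and $c_j=-t_*(D_j+\zeta_j)/2\pi$ for $j>N$. Define

$$
\vartheta_j=Pc_j,\qquad\lambda_j(y)=k_jPy+\vartheta_j\pmod1 .
$$

The $\vartheta_j$ with $j>N$ are independent and uniform on $\mathbb T$. We claim that, outside an event of probability $CT^{-2}$,

**(S)** *two lines $\lambda_j$ of equal slope are at distance at least $P^{-2}$, and for no $y$ do three of the points $\lambda_j(y)$ lie in an arc of length $P^{-3}$.*

Consider the integer vectors $\ell=e_j-e_l$ for pairs with $k_j=k_l$, and

$$
\ell=(k_l-k_m)e_j+(k_m-k_j)e_l+(k_j-k_l)e_m
$$

for triples whose slopes are not all equal. There are at most $T^{12}$ of them. They are non-zero, depend only on $H$, and satisfy $|\ell|_1\le T^{66}$ and $\sum\ell_j=\sum\ell_jk_j=0$. Hence (S) follows if, for all of them,

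$$
\mathrm{dist}(\ell\cdot\vartheta,\mathbb Z)\ge P^{-2}.
\tag{6.3}
$$

If $\ell_j\ne0$ for some $j>N$, then (6.3) fails with probability $2P^{-2}$.

For the other $\ell$, put $\bar Y_j=\int\mathrm{tr}\,\Pi_jY$. The function $\sum\ell_j\Pi_j$ has norm $|\ell|_2\ge1$, and by (3.1) most of this norm is carried by harmonics $|q|\le T^{40}$. So $\ell\cdot\bar Y$ is Gaussian with variance at least $\frac12$. Outside an event of probability $CT^{-2}$, all these $\ell$ therefore satisfy $|\ell\cdot\bar Y|\ge T^{-14}$.

Fix such a $Y$ and compare two values $\xi,\xi'$. Let $\psi(t)=\tilde U(t,0)B(0)e_j$, let $\psi'(t)$ be the same solution for $\xi'$, and set $f=\langle\psi,\psi'\rangle$. By Lemma 3.2(b), $\psi'=f\psi+O(T^{-500})$. Thus

$$
\dot f/f=i(\xi-\xi')\bigl[\mathrm{tr}(\Pi_jY)(\omega t)+O(T^{-360})\bigr]+O(e^{-T^6}).
$$

On the other hand, $\binom P2b/P$ is an integer. So (3.2) and (2.1) give $\psi(Pt_*)=e(\vartheta_j(\xi))\psi(0)+O(P^{-100})$, and likewise for $\psi'$. Integrating and using (2.2), we obtain, modulo $2\pi$,

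$$
2\pi\bigl(\vartheta_j(\xi')-\vartheta_j(\xi)\bigr)=(\xi-\xi')Pt_*\bigl(\bar Y_j+O(T^{-360})\bigr)+O(P^{-100}).
$$

The right hand side is $O(T^C/P)$. If (6.3) fails for the same $\ell$ at both $\xi$ and $\xi'$, it follows that $|\xi-\xi'|\le CT^{14}P^{-3}$. Each $\ell$ thus excludes an interval of probability at most $CT^{14}/P$, which proves the claim.

We now fix $Y,\xi,\zeta$ such that (S) holds. Only $X$ remains random.

### 6.2. The New Monodromy

For a hermitian function $X$ on $\mathbb T^3$, define on $\mathbb T^2$

$$
g[X](w)=B(w)^*\int_0^{t_*}\tilde U(t,(w,0))^*\,X((w,0)+\omega t)\,\tilde U(t,(w,0))\,dt\ B(w),
$$

and, writing $k=k_j-k_l$,

$$
\mathcal G[X]_{jl}(w)=\sum_{m=0}^{P-1}g[X]_{jl}(w+m\bar\alpha)\ e\Bigl(-m(ky+c_j-c_l)-\frac{kb}P\binom m2\Bigr).
\tag{6.4}
$$

Let $\mathcal M'$ be the monodromy of $H'$ at scale $n+1$. By (2.1) and Lemma 3.2(a), it differs by $O(P^{-100})$ from the propagator of $\tilde H+\delta X_<$ at time $Pt_*$ and frequency $\omega$. Expand the latter to first order in $\delta$, insert (3.2), and replace $\alpha$ by $\bar\alpha$. This yields

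$$
B(w)^*\mathcal M'(w,0)B(w)=\mathrm{diag}\bigl(e(\lambda_j(y))\bigr)\bigl(1-i\delta\,\mathcal G[X_<](w)\bigr)+O(\delta^2P^3),
\tag{6.5}
$$

where

$$
\|\mathcal G[X_<]\|\le PT^C,\qquad\|\partial_y\mathcal G[X_<]\|\le P^2T^C.
\tag{6.6}
$$

Suppose that $k\ne0$ and $\lambda_j(y)=\lambda_l(y)$, that is, $P(ky+c_j-c_l)\in\mathbb Z$. The summand of (6.4) is then $P$-periodic in $m$. Shifting $m$ gives

$$
\mathcal G_{jl}(w+\bar\alpha)=e(ky+c_j-c_l)\,\mathcal G_{jl}(w).
$$

Since $P\nmid b$, the minimal modulus and the winding number of $x\mapsto\mathcal G_{jl}(x,y)$ depend only on $y$ modulo $1/P$.

A *crossing* is a pair $j<l$ together with such a value of $y$ modulo $1/P$. As $k$ is prime to $P$, the pair has exactly $|k|$ crossings. They are represented by $y_0+s/|k|$, $0\le s<|k|$. There are at most $T^{74}$ crossings in all.

For the crossing $\mathbf c=(j,l,y_0+s/|k|)$, set

$$
G_{\mathbf c}[X](x)=M^{-1}P^{-1/2}\,\mathcal G[X]_{jl}(x,y_0+s/|k|).
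$$

For each harmonic of $g_{jl}$, the sum (6.4) is a complete quadratic Gauss sum modulo the odd prime $P\nmid kb$. It has modulus $\sqrt P$, and its phase factor in (6.4) does not depend on $s$. Therefore

$$
G_{\mathbf c}[X](x)=\frac1M\sum_{q\in\mathbb Z^2}\gamma_q\,e(q_2s/|k|)\,\hat g_{jl}(q)\,e(q_1x),
\tag{6.7}
$$

with numbers $\gamma_q$ of modulus one, independent of $s$ and $X$.

### 6.3. The Couplings at the Crossings

For $f:\mathbb T\to\mathbb C$, let

$$
|f|_p^2=M\sum_{m=0}^pM^{-2m}\|f^{(m)}\|_{L^2}^2 .
$$

We claim that, for a suitable $C_1$, every crossing satisfies the following.

**(G1)** $|G_{\mathbf c}[X]|_4\le A\|X\|_{\mathcal H}$ and $\sup|G_{\mathbf c}[X]|\le A\|X\|_{C^2}$.

**(G2)** There is a real linear map $R$ with $\|Rf\|_{\mathcal H}\le A|f|_{10}$, such that $G_{\mathbf c}[Rf]=f$ and $G_{\mathbf c'}[Rf]=0$ for all $\mathbf c'\ne\mathbf c$.

Equip functions on $\mathbb T^2$ with the norm (6.1) as well. The map $X\mapsto g[X]$ has the right inverse

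$$
X((w,0)+\omega t)=\chi(t)\,\tilde U(t,(w,0))\,B(w)g(w)B(w)^*\,\tilde U(t,(w,0))^*,\qquad0\le t\le t_*,
$$

where $\chi$ is a smooth bump in $(0,1)$ of integral one. The norm (6.1) is equivalent, uniformly in $M$, to $\sum_{|\beta|\le10}M^{-|\beta|}\|\partial^\beta X\|_{L^2}$. By unitarity and Duhamel's formula, the derivatives of $\tilde U$ up to order ten are at most $T^C$ for $t\le t_*$. Hence both maps have norm at most $T^C$, with $C$ independent of $M$. Similarly, $\sum_q|\hat g_{jl}(q)|\le T^C\|X\|_{C^2}$.

The Cauchy–Schwarz inequality in $q_2$, applied to (6.7), gives

$$
|\hat G_{\mathbf c}(q_1)|^2\le\frac CM\,(1+|q_1|/M)^{-19}\sum_{q_2}(1+|q|/M)^{20}|\hat g_{jl}(q)|^2,
$$

and (G1) follows.

For (G2), let $M'\in[M,2M]$ be a multiple of $|k|$. Take

$$
\hat g_{jl}(q)=\frac M{M'}\ \overline{\gamma_q\,e(q_2s/|k|)}\ \hat f(q_1)\quad\text{for }0\le q_2<M',
$$

and zero for the other $q$. Set $g_{lj}=\overline{g_{jl}}$, and let all other entries vanish. This $g$ has norm at most $C|f|_{10}$. Summing over $q_2$ in (6.7), one finds $f$ at the crossing $\mathbf c$ and zero at all others. This proves the claim and fixes $C_1$.

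The following lemma, proved in Section 7, uses only (G1) and (G2).

**Lemma 6.1.** *Let $G=G_{\mathbf c}[X]$. Then*

(a) $\mathbb P(\min|G|\le M^{-4})\le CA^2/M$, *and almost surely $G$ has no zero;*

(b) $\mathbb P(\mathrm{wind}\,G=F)\le CA^{-4}$ *for every measurable function $F$ of the $G_{\mathbf c'}[X]$, $\mathbf c'\ne\mathbf c$.*

Discard the events in (a) for all crossings. By (G1) and (6.2), $G_{\mathbf c}[X_<]$ is within $M^{-5}$ of $G_{\mathbf c}[X]$. The two functions thus have the same winding number, and at every crossing

$$
\min_x|\mathcal G[X_<]_{jl}(x,y)|\ge\tfrac12M^{-3}P^{1/2}\ge1 .
\tag{6.8}
$$

### 6.4. Gaps and Chern Numbers

Lift the $\lambda_j$ to real affine functions, and order the points $\lambda_j(y)+\mathbb Z$ by setting

$$
\varphi_i(y)=\min\Bigl\{E:\ \sum_{j=1}^{N'}\lfloor E-\lambda_j(y)\rfloor\ge i\Bigr\}.
\tag{6.9}
$$

These functions are continuous and piecewise linear, with $\varphi_{i+N'}=\varphi_i+1$. They have period $1/P$, because $\sum k_j=0$. By (S), exactly two of the $\varphi_i$ modulo $1$ meet at each crossing, and they exchange their lines there. Each $\varphi_i$ takes part in some crossing, since every line meets a line of different slope.

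The matrix (6.5) differs from $\mathrm{diag}(e(\lambda_j))$ by at most $\delta P^{5/4}$. We label its eigenvalues, in cyclic order, so that $\mu_i=e(\varphi_i(y))+O(P^{-7})$. Let $v$ be a unit eigenvector for $\mu_i$.

Around each point $y_1$ where $\varphi_i$ passes from $\lambda_j$ to $\lambda_l$, consider the interval $I$ on which $\mathrm{dist}(\lambda_j,\lambda_l)\le\frac14P^{-3}$. By (S) these intervals are disjoint. Outside them, $\varphi_i$ follows a single line $\lambda_j$ at distance at least $\frac14P^{-3}$ from all others. There, $\mu_i$ is isolated by $cP^{-3}$, and $v_j\ne0$.

Let now $y\in I$, and let $\mu_{i'}$ be the second eigenvalue near $e(\lambda_j)$. By (S), all other eigenvalues are at distance at least $cP^{-3}$ from $e(\lambda_j)$ and $e(\lambda_l)$. The components $j$ and $l$ of their eigenvectors are therefore $O(\delta P^{17/4})$.

Take the $(j,l)$ entry of the spectral decomposition of $B^*\mathcal M'B-\mu_{i'}$. The other eigenvalues contribute $O(N'\delta^2P^{17/2})$. Using (6.5), (6.6) and $|y-y_1|\le P^{-4}$, we get

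$$
(\mu_i-\mu_{i'})\,v_j\bar v_l=-i\delta\,e(\lambda_j(y))\Bigl(\mathcal G[X_<]_{jl}(x,y_1)+O(P^{-1/4})\Bigr).
\tag{6.10}
$$

By (6.8), $|\mu_i-\mu_{i'}|\ge\delta\ge T_{n+1}^{-25}$. This is the required gap on $\{z=0\}$. It then holds on $\mathbb T^3$, since every orbit of $\bar\omega_{n+1}$ meets this section.

Equation (6.10) also shows that $v_j$ and $v_l$ do not vanish on $\mathbb T\times I$. The difference $\mu_i-\mu_{i'}$ does not wind in $x$, because the two eigenvalues keep their order in a short arc. Hence $v_j/v_l$ has the winding number of $\mathcal G[X_<]_{jl}(\cdot,y_1)$.

Thus the $i$-th band is trivialized by the coordinate $j$ on one side of $I$ and by the coordinate $l$ on the other, with transition function $v_j/v_l$. Its Chern number on $\{z=0\}$ is consequently

$$
P\sum_{\mathbf c}\pm\,\mathrm{wind}\,G_{\mathbf c}[X].
$$

The sum runs over the crossings in which $\varphi_i$ takes part, each occurring once, and the signs do not depend on $X$. Since the sum is not empty, Lemma 6.1(b) shows that it vanishes with probability at most $CA^{-4}$.

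Summing over $i$, and adding the probabilities discarded earlier, we obtain at most $CT^{-2}\le T^{-1}$. This proves part (a) of Proposition 5.1.

### 6.5. The Weight of the Old Sites

Assume now that $k_j\ne0$ for all $j\le N$, and that $N'\ge2N$. Outside an event of probability $C/N'$, the uniform points $\vartheta_j$, $j>N$, leave no gap longer than $\gamma=N'^{-3/4}$ on $\mathbb T$.

Since $\sum_{j\le N}k_j=0$, the sum $\sum_{j\le N}\lfloor E-\lambda_j(y)\rfloor$ varies by less than $N$ when $y$ varies. By (6.9), fewer than $N$ of the points $\vartheta_j+\mathbb Z$, $j>N$, lie strictly between two values of $\varphi_i$. So the range of $\varphi_i$ has length at most $N\gamma$.

Given $\theta$, let $y(\theta)$ be the $y$-coordinate, modulo $1/P$, at which its $\bar\omega_{n+1}$-orbit meets $\{z=0\}$. Then $Py(\theta)=Py-bz$. Hence $\lambda_j(y(\theta))$ is uniformly distributed for each $j\le N$. Outside a set of $\theta$ of measure $N(N\gamma+2/P)$, all these $N$ points are at distance at least $1/P$ from $\varphi_i(y(\theta))$.

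The monodromy of $H'-\delta X_<$ commutes with $Q$ and is within $P^{-7}$ of $\mathcal M'$. Its eigenvalues on the range of $Q$ are $e(\lambda_j(y(\theta)))+O(P^{-7})$, $j\le N$. Outside the exceptional set, therefore, $\|Q\Pi_i'(\theta)\|\le CP^{-6}$. Integration gives (5.2). ∎

## 7. Probability Estimate

In this section we prove Lemma 6.1. We identify $\mathbb C$ with $\mathbb R^2$ and set $x_i=i/M$.

By (G1) and the Sobolev inequality on intervals of length $1/M$, the Gaussian vector $(G(x_i))_{i\le M}$ has covariance at most $CA^2$. The same bound holds for each $M^{-m}G^{(m)}(x)$, $m\le3$. By (G2), every unit vector of $\mathbb C^2$ is the value of $(G(x),G'(x)/M)$ on an element of $\mathcal H$ of norm at most $CA$. This pair therefore has covariance at least $cA^{-2}$.

**Proof of (a).** Since $\mathbb E\sup|G'|\le\mathbb E\int|G''|\le CAM^2$, we have $\sup|G'|\le M^3$ outside an event of probability $CA/M$. If in addition $\min|G|\le s\le1$, then $|G|\le2s$ at one of $CM^3/s$ equally spaced points. The density of $G(x)$ is at most $CA^2$, so this has probability at most $CA^2M^3s$. Take $s=M^{-4}$. The same argument, with an arbitrary bound on $G'$ and $s\to0$, shows that almost surely $G$ has no zero.

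**Proof of (b).** We extract from $G$ many independent bumps, each of which can change the winding number. Let $\chi$ be a smooth function supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Set

$$
\chi_i(x)=\chi\bigl(A^{15}M(x-x_i)\bigr),\qquad I_i=\{|x-x_i|\le A^{-15}/M\},\qquad\rho=A^{-151}.
$$

By (G2), the map $\mathcal S:\mathbb C^M\to\mathcal H$ given by $\mathcal S\eta=\rho R(\sum\eta_i\chi_i)$ has norm at most $C\rho A^{144}\le\frac12$. Hence $X$ has the law of $X^0+\mathcal S\eta$. Here $\eta$ is a standard Gaussian vector, and $X^0$ is an independent Gaussian field of covariance $1-\mathcal S\mathcal S^*$. Then

$$
G=G_0+\rho\sum_i\eta_i\chi_i,\qquad G_0=G_{\mathbf c}[X^0].
$$

The other $G_{\mathbf c'}$, and therefore $F$, depend only on $X^0$. Since $\frac34\le1-\mathcal S\mathcal S^*\le1$, the covariance bounds above hold for $G_0$.

Call an index $i$ *good* if

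$$
|G_0(x_i)|\le\rho,\qquad|G_0'(x_i)|\ge A^{-5}M,\qquad\sup_{I_i}|G_0''|\le A^5M^2 .
$$

To count the good indices, let $h$ be a $2/\rho$-Lipschitz function lying between the indicators of the discs of radii $\rho/2$ and $\rho$. The sum $\sum_ih(G_0(x_i))$ has mean at least $cM\rho^2A^{-2}$. By the Gaussian Poincaré inequality, its variance is at most $CMA^2\rho^{-2}$. Outside an event of probability $CA^{912}/M$, at least $cM\rho^2A^{-2}$ indices thus satisfy the first condition.

The probability that the first condition holds and the second fails is at most $CA^4\rho^2A^{-10}$, by the bound on the joint density. For the third, note that

$$
\sup_{I_i}|G_0''|\le|G_0''(x_i)|+\int_{I_i}|G_0'''|.
$$

The right hand side has $L^{100}$-norm at most $CAM^2$, so the third condition fails with probability at most $CA^{-400}$. The expected number of indices satisfying the first condition without being good is therefore at most $CM\rho^2A^{-6}$. By Markov's inequality, outside an event of probability $CA^{-4}$ there are at least $cM\rho^2A^{-2}\ge A^{100}$ good indices.

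Now condition on $X^0$. The increments of $\arg G$ over the intervals $I_i$ are independent, and the remaining part of the winding number is fixed. Let $i$ be good, and rotate $\mathbb C$ so that $G_0'(x_i)>0$.

For $|\eta_i|\le10$, the real part of $G$ has derivative at least $\frac12A^{-5}M$ on $I_i$. It vanishes at a single point $x_*$, and $|x_*-x_i|\le C\rho A^5/M$. At this point $\chi_i=1$, and $|\mathrm{Im}\,G_0|\le2\rho$ by Taylor's formula. So the curve passes above the origin if $\mathrm{Im}\,\eta_i>2$, and below it if $\mathrm{Im}\,\eta_i<-2$. Its end points do not depend on $\eta_i$. The increment therefore takes two different values, each with probability at least $c$.

We conclude with the Kolmogorov–Rogozin inequality, [R]. If none of $m$ independent real variables has an atom of mass larger than $1-c$, then their sum has no atom of mass larger than $C(cm)^{-1/2}$. The conditional probability that $\mathrm{wind}\,G=F$ is thus at most $CA^{-50}$, and (b) follows. ∎

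## 8. Proof of Theorem 1.1

We may assume $\varepsilon<1$. Let $v$ belong to the support of the law of $V_r$. Take $n_0$ large, and let $W_0$ and $N_0$ be given by Lemma 4.1 at scale $n_0$. The condition on $V$ in that lemma has a probability $p_0>0$.

Let $S\subset\mathbb Z^d$ be any infinite set containing a segment of $N_0$ sites. We will construct a drive on $\ell^2(S)$, satisfying (H2), for which $S$ is delocalized with probability at least $p=p_0/4$.

This suffices. The choice $S=\mathbb Z^d$ gives the last assertion of the theorem. For the first, partition $\mathbb Z^d$ into infinitely many such sets and take the direct sum of their drives. The corresponding events are independent, so almost surely infinitely many of them occur.

**Construction of the drive.** Enumerate $S$, beginning with the segment. Choose $N_{n_0}=N_0$ and $N_{n+1}\in\{N_n,N_n^{20}\}$. We call the second alternative an *enlargement*. We make infinitely many enlargements, none at $n_0$, and wait long enough before each of them to ensure two things.

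- The first $N_{n+1}$ sites always form a set of cardinality and diameter at most $T_n^4$.
- With probability at least $\frac12$, one has $|V_r|\le T_n$ for all $n$ and all sites $r$ added at step $n$.

Let $Z_n$, $n\ge n_0$, be the random polynomials of Proposition 5.1 for $(n,N_n,N_{n+1})$. They act on the first $N_{n+1}$ sites, and are independent of each other and of $V$. Set

$$
W=W_0+\sum_{n\ge n_0}Z_n .
$$

By (5.1), $\|Z_n\|_\sigma\le e^{T_n^4}P_n^{-1/2}$. Hence $\|W\|_\sigma\le\varepsilon$ always, if $n_0$ is large.

Let $H_n$ be the restriction of $V+W_0+\sum_{m<n}Z_m$ to the first $N_n$ sites. With probability at least $p_0/2$, the potential satisfies both the condition of Lemma 4.1 and the bounds above. For each such $V$, apply Proposition 5.1 repeatedly. The failure probabilities have sum less than $\frac12$ if $n_0$ is large. So with probability at least $\frac12$, every $H_n$ is $n$-regular and (5.2) holds at every enlargement.

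These are Borel conditions on $V$ and the $Z_n$. By Fubini's theorem, we can fix a realization of the $Z_n$ for which they hold on a set of potentials of probability at least $p_0/4$. We prove (1.2) for these potentials.

**Escape to infinity.** Let $n$ be an enlargement, and write $N=N_n$, $N'=N^{20}$ and $t=\exp T_{n+1}$. Let $Q$ project onto the first $N$ sites, and let $\Pi_i'$ be the bands of $H_{n+1}$.

On $\ell^2(S)$, the operator $V+W$ differs from $H_{n+1}\oplus V$ by at most $2\exp(-T_{n+1}^5/2)$. Apply Lemma 3.2(a) and (b) to $H_{n+1}$ at scale $n+1$. As $n\to\infty$, uniformly in $\theta$ and $|s|\le t$, we obtain

$$
\|QU(s,\theta)Q\|\le\sum_{i=1}^{N'}\|Q\Pi_i'(\theta+\omega s)\|\,\|\Pi_i'(\theta)Q\|+o(1).
$$

Since $\sum_i\|\Pi_i'(\theta)Q\|^2=N$, we have $\sum_i\|\Pi_i'(\theta)Q\|\le\sqrt{NN'}$. Using (2.2), (3.1) and (5.2), we conclude that

$$
\epsilon_n\equiv\sup_\theta\frac1t\int_{-t}^t\|QU(s,\theta)Q\|\,ds\le4N^{5/2}N'^{-1/4}+o(1)\longrightarrow0 .
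\tag{8.1}
$$

Consider the map $\mathcal J\psi=(QU(s,\theta)\psi)_{0\le s\le t}$, with values in $L^2(ds/t)$. The operator $\mathcal J\mathcal J^*$ has the kernel $QU(s-s',\theta+\omega s')Q$. By Schur's test and (8.1), its norm is at most $\epsilon_n$. Hence, for every $\theta$,

$$
\Bigl\|\frac1t\int_0^tU(s,\theta)^*QU(s,\theta)\,ds\Bigr\|=\|\mathcal J^*\mathcal J\|\le\epsilon_n .
$$

Covering a longer time interval by intervals of length $t$, one bounds every longer average by $2\epsilon_n$. Any finite $\Lambda\subset S$ satisfies $1_\Lambda\le Q$ for large $n$, and (1.2) follows. ∎

## Appendix

**Proof of Lemma 3.2.** The first step is an exponential adiabatic estimate of the type proved in [N]. We give a direct argument, since the dependence on $T$ and $N$ is needed.

*Invariant lines.* Let $\eta=(y,z)$, and let $F(\eta)$ be the propagator of $H_1$ from $(0,\eta)$ during the return time $1/\omega_x$ to $\{x=0\}$. The return map translates $\eta$ by $\beta=(\omega_y,\omega_z)/\omega_x$, and $|\beta|\le T^{-995}$.

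Duhamel's formula gives $\|F(\eta)-\mathcal M(0,\eta)\|\le T^{-990}$ for real $\eta$. Moreover, $F$ is holomorphic, and

$$
\|F(\eta)-\mathcal M(0,\mathrm{Re}\,\eta)\|\le T^{-50}\quad\text{for }|\mathrm{Im}\,\eta|\le T^{-100}.
$$

A matrix within $T^{-30}$ of $\mathcal M(0,\mathrm{Re}\,\eta)$ has rank one Riesz projections of norm at most $2$. They are $CT^{25}$-Lipschitz functions of the matrix.

Set $F_0=F$. Given $F_m$, with Riesz projections $\pi_j^m$, define

$$
S_m(\eta)=\sum_j\pi_j^m(\eta+\beta)\pi_j^m(\eta),\qquad R_m=S_m(S_m^\sharp S_m)^{-1/2},\qquad F_{m+1}=R_m^{-1}F,
$$

where $S^\sharp(\eta)=S(\bar\eta)^*$. For real $\eta$, the matrices $F_m$ and $R_m$ are unitary. Since $S_m^\sharp S_m$ commutes with the $\pi_j^m$, the matrix $R_m$ maps the range of $\pi_j^m(\eta)$ onto that of $\pi_j^m(\eta+\beta)$.

Let $\|\cdot\|_m$ be the supremum over $|\mathrm{Im}\,\eta|\le T^{-100}-mT^{-110}$. Apply Cauchy's estimate to

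$$
S_m-1=\sum_j\bigl(\pi_j^m(\cdot+\beta)-\pi_j^m\bigr)\pi_j^m .
$$

Since $N|\beta|T^{110}T^{25}\le T^{-850}$, we obtain inductively, for $m\le2T^7$,

$$
\|F_{m+1}-F\|_{m+1}\le T^{-800},\qquad\|F_{m+1}-F_m\|_{m+1}\le T^{-800}\|F_m-F_{m-1}\|_m .
$$

Stop at $m=\lceil T^7\rceil$, and put $\pi_j=\pi_j^m$ and $\hat F=R_mF_m$. Then $\hat F(\eta)$ maps the range of $\pi_j(\eta)$ onto that of $\pi_j(\eta+\beta)$. Furthermore, $F-\hat F=R_m(F_{m+1}-F_m)$ is bounded by $e^{-T^7}$ on a strip of width $\frac12T^{-100}$. For real $\eta$ one has $\|\pi_j-\Pi_j(0,\cdot)\|\le T^{-700}$.

Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. With $U_1$ the propagator of $H_1$, define for $0\le t\le1/\omega_x$

$$
\tilde U(t,(0,\eta))=U_1(t,(0,\eta))\exp\bigl(\chi(\omega_xt)\log(F^{-1}\hat F)(\eta)\bigr).
$$

Its generator $\tilde H$ is smooth and hermitian on $\mathbb T^3$, and $\|\tilde H-H_1\|\le e^{-T^6}$. Its return map is $\hat F$, so transporting the $\pi_j$ by $\tilde U$ gives smooth invariant projections $\tilde\Pi_j$. The $\Pi_j$ are transported by the periodic equation, whose propagator is within $T^{-900}$ of $\tilde U$ during one return. With (3.1), this gives $\|\tilde\Pi_j-\Pi_j\|\le T^{-500}$.

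For each fixed $p$, the $C^p$-norms of these objects are at most $T^{C_p}$. The same will be true of those constructed below, for $|z|\le3$.

*Sections.* Fix $j$. Choose a unit vector $v(y,z)$ in the range of $\pi_j$ as follows. Use parallel transport along $z=0$, and correct by a linear phase to make the result periodic in $y$. Then use parallel transport in $z$. This gives $v(y,z+1)=e(ky+f_0(y))v(y,z)$, with $k\in\mathbb Z$ and $f_0$ periodic. After multiplication by $e(-zf_0(y))$,

$$
v(y+1,z)=v(y,z),\qquad v(y,z+1)=e(ky)\,v(y,z),
$$

and the first derivatives of $v$ are $O(T^{200})$. Up to sign, $k=k_j$ is the Chern number of $\pi_j$, hence that of $\Pi_j(0,\cdot)$. It depends only on $H$, and $|k|\le CT^{64}$ by (3.1).

Write $\hat F(\eta)v(\eta)=e(\phi(\eta))v(\eta+\beta)$. Then $e(\phi)$ is close to $e(\phi_j(0,\cdot))$, and $\phi_j$ is periodic. It follows that $\phi$ is periodic in $y$ and that $\phi(y,z+1)=\phi(y,z)-k\beta_y$. For $0\le t\le1/\omega_x$, set

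$$
u((0,\eta)+\omega t)=e\bigl(-\chi(\omega_xt)\phi(\eta)\bigr)\,\tilde U(t,(0,\eta))\,v(\eta).
$$

This is a smooth unit section of $\tilde\Pi_j$ over $\mathbb T^2\times\mathbb R$, and for $0\le x\le1$

$$
u(x,y,z+1)=e\bigl(ky+k\beta_y(\chi(x)-x)\bigr)\,u(x,y,z).
\tag{A.1}
$$

If $k=0$, then $u$ trivializes $\tilde\Pi_j$ over $\mathbb T^3$, and so $\Pi_j$ is trivial too.

*The return map to $\{z=0\}$.* By invariance, $(\tilde H-i\omega\cdot\partial_\theta)u$ is a real multiple of $u$, with a coefficient periodic in $x$ and $y$. Integrating along the flow and using (A.1), we find

$$
\tilde U(t_*,(w,0))\,u(w,0)=e(ky+f(w))\,u(w+\alpha,0),
$$

with $f$ real and periodic.

Since $\omega$ is Diophantine, $\mathrm{dist}(q\cdot\alpha,\mathbb Z)\ge T^{-C}|q|^{-C}$ for $q\ne0$. Thus $f=c_j+f_1(\cdot+\alpha)-f_1$, with a constant $c_j$ and a real function satisfying $\|f_1\|_{C^{10}}\le T^C$. Taking $e(f_1(w))u(w,0)$ as the $j$-th column of $B$ yields (3.2).

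Finally, the determinant of $\tilde U(t_*,\cdot)$ has a continuous logarithm, so (3.2) forces $\sum k_j=0$. ∎
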